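\documentclass[11pt]{article}
\usepackage{latexsym}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jr}{\langle r\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{Sharp decay conditions on large magnetic potentials for high frequency estimates of the powers of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We find the exact decay rates of the potentials under which a given power of the resolvent of $G=(i\nabla+b(x))^2+V(x)$ on $L^2({\bf R}^n)$, $n\ge 2$, obeys the same weighted high frequency bound as in the free case. The magnetic potential needs less decay than the electric one. For example, the bound for the square of the resolvent holds for all bounded measurable $b=O(|x|^{-p})$, $V=O(|x|^{-q})$ if and only if $p>3/2$ and $q>2$. If $b$ also has a long-range part, whose radial derivative is $O(|x|^{-p})$, the threshold $3/2$ becomes $5/3$.

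\section{Introduction and statement of results}

This paper is concerned with the powers of the resolvent of the operator
$$G=(i\nabla+b(x))^2+V(x)$$
on $L^2({\bf R}^n)$, $n\ge 2$, defined by its quadratic form on $H^1({\bf R}^n)$. The potentials are real-valued, bounded and of arbitrary size. We write $x=rw$, $r=|x|$, $w\in{\bf S}^{n-1}$, and suppose that $b=b^L+b^S$, $V=V^L+V^S$, where all four terms are real, bounded and measurable, and $b^L$, $V^L$ are $C^1$ in $r$ for $r\ge 1$. Our basic assumption is that, for some $\delta,\mu>0$ and all $r\ge 1$,
$$r^{-1}|b^L(rw)|+|\partial_rb^L(rw)|+|b^S(rw)|\le Cr^{-1-\delta},\eqno{(1.1)}$$
$$r^{-1}|V^L(rw)|+|\partial_rV^L(rw)|+|V^S(rw)|\le Cr^{-1-\mu}.\eqno{(1.2)}$$
Given an integer $k\ge0$, we say that $G$ has the property $(R_k)$ if for every $s>k+1/2$ there are $C,\lambda_0>0$ such that
$$\left\|\jx^{-s}\partial_x^{\alpha_1}\left(G-(\lambda\pm i\varepsilon)^2\right)^{-k-1}\partial_x^{\alpha_2}\jx^{-s}\right\|_{L^2\to L^2}\le C\lambda^{|\alpha_1|+|\alpha_2|-k-1}\eqno{(1.3)}$$
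for $\lambda\ge\lambda_0$, $0<\varepsilon\le1$ and $|\alpha_1|,|\alpha_2|\le1$. The range of $s$ and the power of $\lambda$ are those of the free Laplacian, and the spectral parameters $\lambda^2\pm i\varepsilon$ are included.

Cardoso, Cuevas and Vodev \cite[Theorem 1.1]{CCV} proved $(R_0)$ for $n\ge3$ and a class of long-range potentials. In the second part of the same theorem they proved $(R_1)$, under hypotheses which imply (1.1) and (1.2) with $\delta>1$, $\mu>1$ and $b^S\equiv0$. Our main result gives the optimal form of this second statement, for every power.

\begin{Theorem}
Let $n\ge2$ and $k\ge1$. The property $(R_k)$ holds for all potentials satisfying (1.1) and (1.2) if and only if $\mu>k$ and $\delta>\delta_k$, where
$$\delta_1=\frac23,\qquad\delta_2=\frac54,\qquad\delta_k=k-1\quad\mbox{for }k\ge3.$$
\end{Theorem}

The values $2/3$ and $5/4$ are due to the lack of angular regularity of the radial component of $b^L$. Without this obstruction the thresholds are lower.

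\begin{Theorem}
Let $n\ge2$ and $k\ge1$. Consider the class of potentials satisfying (1.1), (1.2) and a fixed one of the following conditions:

(i) $b^L\equiv0$;

(ii) $x\cdot b^L(x)\equiv0$;

(iii) $b^L$ is $C^1$ in $x$ and $|\nabla b^L|\le Cr^{-1-\delta}$ for $r\ge1$.

\noindent
Then $(R_k)$ holds for the whole class if and only if $\mu>k$ and $\delta>\max\{k/2,k-1\}$.
\end{Theorem}

We deduce the positive parts of both theorems from a result which allows long-range potentials decaying like an arbitrarily small power of $r$. Let $0<\nu\le1$ and $\sigma=\min\{2\nu,\nu+1/2\}$. Suppose that for $r\ge1$
$$|\partial_r^jb^L|\le Cr^{-\nu-j},\qquad|\partial_r^j(w\cdot b^L)|+|\partial_r^jV^L|\le Cr^{-\sigma-j},\qquad j=0,1.\eqno{(1.4)}$$
Suppose also that there is an integer $m\ge1$ such that $b^L$, $V^L$ are $C^m$ in $r$ and
$$|\partial_r^mb^L|+|b^S|\le Cr^{-1-\delta},\qquad|\partial_r^mV^L|+|V^S|\le Cr^{-1-\mu}.\eqno{(1.5)}$$

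\begin{Theorem}
Let $n\ge2$ and $k\ge1$. The property $(R_k)$ holds for all potentials which satisfy (1.4) and, for some $m$, (1.5), if and only if
$$k<\kappa:=\min\{\mu,\,2\delta,\,\delta+\nu\}.$$
\end{Theorem}

When these conditions fail, including the cases of equality, no polynomial weight restores (1.3); see Theorem 4.1. The proof of Theorem 1.3 also shows that at high energies $\jx^{-s}(G-z)^{-1}\jx^{-s}$ is of H\"older class $C^\alpha$ up to the real axis for every $\alpha<\min\{\kappa,s-1/2\}$. We prove sharpness only at integer orders, and we do not study low or medium frequencies.

The case $k=0$ is well understood. For large continuous short-range magnetic potentials it is due to Erdo\u{g}an, Goldberg and Schlag \cite{EGS}. The continuity of $b^S$ required in \cite{CCV} was removed by Vodev \cite{V} for $n\ge3$. Mero\~no, Potenciano-Machado and Salo \cite{MPS} included $n=2$, assuming bounds on the full gradients of $b^L$ and $V^L$. For bounded short-range potentials and $n\ge3$, Larra\'{\i}n-Hubach, Shapiro and Vodev \cite{LSV1} showed that $\lambda_0>0$ can be arbitrary.

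For $k\ge1$, the same authors \cite{LSV2} estimate all derivatives of the resolvent, with explicit dependence on $k$, for bounded potentials decaying faster than every power. On bounded energy intervals, the smoothness of the resolvent is the subject of the conjugate operator theory of Jensen, Mourre and Perry \cite{JMP}. Its optimal abstract form is due to Boutet de Monvel, Georgescu and Sahbani \cite{BGS}; see also \cite{K}. That theory, like the usual perturbation argument based on the resolvent identity, uses the decay of $b$ and of $V$ in the same way, and leads to the condition $\min\{\delta,\mu\}>k$. Our theorems show that this condition is sharp for $V$ but never for $b$. For $k\ge3$ a full power of $|x|$ is gained.

The reason is that a magnetic potential does not reflect waves straight back. The first variation of the resolvent in $b$ is given by the Wronskian $v\nabla u-u\nabla v$ of two outgoing waves, in which the leading terms cancel. The remainder is controlled by a weighted radiation estimate, proved in Section 2 uniformly in $\lambda$. Estimates of this type go back to Ikebe and Sait\={o} \cite{IS}; see also \cite{L}, \cite{Z}. To reach $\delta_2=5/4$ we supplement the usual multiplier argument by a decomposition in angular frequencies. In Section 3 we use the radiation estimate to approximate the resolvent by a smoother function of the energy. Section 4 contains the counterexamples. The electric one is of the classical von Neumann--Wigner type \cite{NW}.

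\section{Resolvent estimates}

We put $D=-i\nabla$, so that $G=(D-b)^2+V$, and
$$\tau=\lambda+i\varepsilon,\quad0<\varepsilon\le2,\quad z=\tau^2,\quad R(z)=(G-z)^{-1}.$$
The other sign in (1.3) follows by taking adjoints. The transpose of $G$ for the bilinear pairing $\int uv\,dx$ is $\check G=(D+b)^2+V$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product in $L^2({\bf R}^n)$, $\nabla'=r^{-1}\nabla_w$ for the angular gradient, and $\Lambda=-\Delta_w\ge0$. For a weight $p>0$ set
$$\|u\|_{+,p}^2=\|p\nabla u\|^2+\lambda^2\|pu\|^2,$$
$$\|f\|_{-,p}=\inf\left\{\|pf_0\|+\|pf_1\|:\ f=f_0+\lambda^{-1}\nabla\cdot f_1\right\}.$$
Up to absolute constants, $\|\cdot\|_{+,p}$ and $\|\cdot\|_{-,1/p}$ are dual for the pairing $\lambda\int fu\,dx$. We write $\|\cdot\|_{\pm,s}$ when $p=\jx^s$, and $\|\cdot\|_\pm$ when $p=1$.

\begin{lemma}
Let $|b|+|V|\le M$ and let $p>0$ be locally Lipschitz. There are $C,c>0$ independent of $M$ such that for $\lambda\ge\lambda_0(M)$, $u\in H^1$ and $f\in H^{-1}$,
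$$\|(G+\lambda^2)^{-1}f\|_{+,p}\le C\lambda^{-1}\|f\|_{-,p}\quad\mbox{if }|\nabla p|\le Mp,\eqno{(2.1)}$$
$$\varepsilon\|u\|_+^2\le C\lambda\left|\langle(G-z)u,u\rangle\right|,\eqno{(2.2)}$$
$$\|R(z)f\|_{+,p}\le C\varepsilon^{-1}\|f\|_{-,p}\quad\mbox{if }|\nabla p|\le c\varepsilon p.\eqno{(2.3)}$$
\end{lemma}

{\it Proof.} Replacing $p$ by $\min\{p,N\}$ and letting $N\to\infty$, we may suppose $p$ bounded. Then (2.1) follows from
$${\rm Re}\,\langle(G+\lambda^2)u,p^2u\rangle\ge\left(1-O_M(\lambda^{-1})\right)\|u\|^2_{+,p}.$$
Let $q=\langle(G-z)u,u\rangle$. Its imaginary and real parts give $2\lambda\varepsilon\|u\|^2\le|q|$ and $\|\nabla u\|^2\le C\lambda^2\|u\|^2+2|q|$, whence (2.2). Finally, (2.3) is the Combes--Thomas bound \cite{CT}. To obtain it, apply (2.2) to $pu$, use
$$\langle(G-z)pu,pu\rangle=\langle(G-z)u,p^2u\rangle+O(c\varepsilon\lambda^{-1})\|u\|_{+,p}^2,$$
and take $c$ small.
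\eproof

Moving a compactly supported term to the short-range parts, we suppose from now on that $b^L$ and $V^L$ vanish for $r\le2$. We write $G=G^L+W$, where
$$G^L=(D-b^L)^2+V^L,\qquad W=-b^S\cdot D-D\cdot b^S+2b^L\cdot b^S+|b^S|^2+V^S.$$
The next proposition is essentially contained in \cite{V} and \cite{MPS}. We include a proof, modelled on \cite{MPS}, because we need it for $n\ge2$ with radial regularity only and with uniform constants.

\begin{prop}
Let $0<\eta\le1$, $s_0=(1+\eta)/2$, and suppose that
$$|V^L|+r^\eta|b^L|\le M,\qquad|\partial_rb^L|+\max\{\partial_rV^L,0\}+|b^S|+|V^S|\le M\jr^{-1-\eta}.$$
There are $C,\lambda_0$ depending only on $n,\eta,M$ such that for $\lambda\ge\lambda_0$
$$\|R(z)f\|_{+,-s_0}+\varepsilon^{1/2}\|R(z)f\|_+\le C\|f\|_{-,s_0}.\eqno{(2.4)}$$
\end{prop}

{\it Proof.} We may suppose $b^L$, $V^L$ smooth with bounded derivatives, so that $G^L$ has domain $H^2$. Indeed, average $Q^{-1}b^L(e^{-t}Qx)$ and $V^L(e^{-t}Qx)$ against a smooth approximate identity in $(t,Q)\in(0,1)\times SO(n)$. This preserves the hypotheses, and also (1.4), with uniform constants. The averages converge boundedly and in $L^2_{loc}$, so by the resolvent identity the resolvents converge strongly from $H^{-1}$ to $H^1$.

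Let $t\ge1$ be a parameter. Below, $C$ is independent of $t$, while $C_t$ may depend on it. Set
$$g(r)=r\jr^{-1}\exp(-t\jr^{-\eta}),\qquad a=\min\{g',g/r\}^{1/2},\qquad a_1=\jr^{1+\eta}a.$$
We have
$$g'/g=r^{-1}\jr^{-2}+t\eta r\jr^{-2-\eta}\ge C^{-1}t^{1/2}\jr^{-1-\eta}.$$
Hence $C_t^{-1}\le\jr^{s_0}a\le C_t$ and $|\nabla a|\le C_ta$. Writing $g^2/g'=(g/g')^2g'=(rg/g')(g/r)$, we also get
$$g^2/g'\le Ct^{-1/2}a_1^2.\eqno{(2.5)}$$
Let $X=g(r)w$ and $A=2X\cdot\nabla+{\rm div}X$. For $u\in H^2$, integration by parts gives
$${\rm Re}\,\langle G^Lu,Au\rangle=2\int\left(g'|\partial_ru|^2+\frac gr|\nabla'u|^2\right)+{\rm Re}\int\bar u\,\nabla u\cdot\nabla{\rm div}X$$
$$-2{\rm Re}\int\bar u\left((b^L\cdot\nabla)X-g\partial_rb^L\right)\cdot Du-\int g\,\partial_r(V^L+|b^L|^2)|u|^2.$$
The sum of the last three terms is at least $-C_t\lambda^{-1}\|u\|_{+,a}^2$. With $f=(G^L-z)u$ we have
$$|{\rm Re}\,\langle zu,Au\rangle|\le C_t\varepsilon\|u\|_+^2,\qquad|\langle f,Au\rangle|\le\int g'|\partial_ru|^2+\int\frac{g^2}{g'}|f|^2+C_t\int|f||u|,$$
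the first bound because $A$ is skew-symmetric. Put ${\cal E}=\lambda^{-1}(\|u\|_{+,a}^2+\|a_1f\|^2)$. By (2.5),
$$\|a\nabla u\|^2\le Ct^{-1/2}\|a_1f\|^2+C_t{\cal E}+C_t\varepsilon\|u\|_+^2.$$
The real part of $\langle f,a^2u\rangle$ gives $\lambda^2\|au\|^2\le\|a\nabla u\|^2+C_t{\cal E}$. Thus, for $\lambda\ge\lambda_0(t)$,
$$\|u\|_{+,a}\le Ct^{-1/4}\|a_1f\|+C_t\varepsilon^{1/2}\|u\|_+.\eqno{(2.6)}$$
If we only have $u\in H^1$, we decompose
$$u=u_1+u_2,\qquad u_2=(G^L+\lambda^2)^{-1}f,\qquad(G^L-z)u_1=(z+\lambda^2)u_2.\eqno{(2.7)}$$
Applying (2.1) with $p=a_1$ to $u_2$, and (2.6) to $u_1\in H^2$, we obtain (2.6) with $\|f\|_{-,a_1}$ in place of $\|a_1f\|$.

Now let $u=R(z)f$. Then $(G^L-z)u=f-Wu$ and $\|Wu\|_{-,a_1}\le C\|u\|_{+,a}$. We fix $t$ so large that this term is absorbed, and get
$$\|u\|_{+,-s_0}\le C\|f\|_{-,s_0}+C\varepsilon^{1/2}\|u\|_+.$$
By (2.2), $\varepsilon\|u\|_+^2\le C\|f\|_{-,s_0}\|u\|_{+,-s_0}$, and (2.4) follows.
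\eproof

We turn to the radiation estimate. Set $\Gamma=D-\tau w$.

\begin{prop}
Assume (1.4) and the bounds on $b^S$, $V^S$ in (1.5), and let $0<\gamma<\min\{\nu,\delta,\mu\}$. Then for $\lambda\ge\lambda_0$
$$\left\|\jx^{\gamma-1/2}\Gamma R(z)f\right\|\le C\left\|\jx^{\gamma+1/2}f\right\|.\eqno{(2.8)}$$
Here $C$ and $\lambda_0$ depend on the potentials only through their sup norms and the constants in these hypotheses.
\end{prop}

{\it Proof.} We first treat $G=G^L$. We may suppose the potentials smooth, as above, and $f$ compactly supported with $\|\jx^{\gamma+1/2}f\|=1$. By (2.3) and the equation, $u=R(z)f$ decays exponentially in $H^2$, which justifies the integrations by parts below. Put
$$\ell(r)=(r^{-1}+\varepsilon)^{-1}\le r.$$
By (2.4) with $\eta$ small,
$$\int_{r\le2}\left(|\nabla u|^2+\lambda^2|u|^2\right)dx+\lambda^2\int_{r\ge1}\ell^{-1}r^{2\gamma-2\nu}|u|^2dx\le C.\eqno{(2.9)}$$
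We may therefore multiply $u$ by a cutoff equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. The new right-hand side, still denoted by $f$, satisfies $\|\jx^{\gamma+1/2}f\|\le C$.

Write $b^L=\beta w+b^\perp$ with $w\cdot b^\perp=0$, and set
$$v=r^{(n-1)/2}e^{-i\tau r}u,\qquad\widetilde f=r^{(n-1)/2}e^{-i\tau r}f.$$
With $v'=\partial_rv$, the equation becomes
$$-v''-2i\tau v'+r^{-2}\Lambda v+2i\beta v'+Bv+Uv+U_1v=\widetilde f,\eqno{(2.10)}$$
where
$$Bv=ir^{-1}\left(b^\perp\cdot\nabla_wv+{\rm div}_w(b^\perp v)\right),$$
$$U=V^L+|b^L|^2-2\lambda\beta,\qquad U_1=\frac{(n-1)(n-3)}{4r^2}+i\beta'-2i\varepsilon\beta.$$
The operator $B$ is symmetric on $L^2({\bf S}^{n-1})$, the function $U$ is real, and
$$|U|+r|U'|\le C\lambda r^{-\sigma},\qquad|U_1|\le C\ell^{-1}r^{-\nu},\qquad r\ge1.$$
Integrals involving $v$ and $\widetilde f$ are taken with respect to $drdw$. Set $\phi=r^{2\gamma}e^{-2\varepsilon r}$ and
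$$E=\int\phi\ell^{-1}\left(|v'|^2+|\nabla'v|^2\right).$$
By (2.9) and $\ell\le r$,
$$\lambda^2\int\phi\ell^{-1}r^{-2\nu}|v|^2+\int\phi\ell|\widetilde f|^2\le C.\eqno{(2.11)}$$
We have $r^{(n-1)/2}e^{-i\tau r}\,i\Gamma u=(v'-\frac{n-1}{2r}v)w+\nabla'v$ and $\nu\le1$, so it suffices to show that $E\le C$.

Multiply (2.10) by $2\phi\overline{v'}$, integrate and take the real part. The first three terms give
$$\int\phi\left(\Big(\frac{2\gamma}r+2\varepsilon\Big)|v'|^2+\Big(\frac{2-2\gamma}r+2\varepsilon\Big)|\nabla'v|^2\right)\ge cE.$$
The fourth gives zero, and the fifth gives $-\int\bar v\,(\phi B)'v$. Hence the terms with $B$ and $U_1$ are bounded by
$$C\int\phi\ell^{-1}r^{-\nu}|v|\left(|v'|+|\nabla'v|\right)\le CE^{1/2}.$$
By (2.11), the term with $\widetilde f$ is also $O(E^{1/2})$. Thus
$$cE\le CE^{1/2}+|I|,\qquad I=\int(\phi U)'|v|^2.\eqno{(2.12)}$$
If $\nu\le1/2$, then $\sigma=2\nu$, and (2.11) gives $|I|\le C$. Hence $E\le C$ in this case.

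Let now $\nu>1/2$, so that $\sigma=\nu+1/2$. Take $\chi\in C_0^\infty((-1,1))$ with $\sum_{j\in{\bf Z}}\chi(\cdot-j)=1$, and set
$$\chi_j(r)=\chi(\log r+\varepsilon r-j),\qquad I_j=\{r:|\log r+\varepsilon r-j|\le1\}.$$
Only the intervals $I_j$ meeting $[2,\infty)$ matter. They have bounded overlap. On $I_j$ the functions $r,\ell,\phi$ are comparable to constants $r_j,\ell_j,\phi_j$, and $|I_j|\sim\ell_j\ge c$. Let $\|\cdot\|_j$ be the norm in $L^2(I_j\times{\bf S}^{n-1})$ and let $v_j(w)$ be the mean of $v(\cdot,w)$ over $I_j$. For every $w$, the function $(\chi_j\phi U)'$ has integral zero in $r$. Therefore
$$|I|=\Big|\sum_j\int(\chi_j\phi U)'\left(|v|^2-|v_j|^2\right)\Big|\le C\sum_j\lambda\phi_j\ell_j^{-1}r_j^{-\nu-1/2}\|v\|_j\|v-v_j\|_j.\eqno{(2.13)}$$
Let $\Pi$ be the spectral projection of $\Lambda$ on $[0,r_j^2/\ell_j]$, and put
$$y=\Pi\left(v+(2i\tau)^{-1}v'\right),\qquad N_j=\|v'\|_j+\|\nabla'v\|_j+r_j^{-\nu}\|v\|_j.$$
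Then $\|v-y\|_j\le C\ell_j^{1/2}N_j$. By (2.10),
$$2i\tau y'=\Pi\left(r^{-2}\Lambda v+2i\beta v'+Bv+Uv+U_1v-\widetilde f\right).$$
The operators $\Pi\Lambda^{1/2}$ and $\Pi\,{\rm div}_w$ have norm at most $r_j\ell_j^{-1/2}$, and $r_j^{-\nu}\le Cr_j^{-1/2}\le C\ell_j^{-1/2}$. It follows that $\|y'\|_j\le C\ell_j^{-1/2}N_j+C\|\widetilde f\|_j$. Poincar\'e's inequality on $I_j$, applied to $y$, now gives
$$\|v-v_j\|_j\le C\ell_j^{1/2}N_j+C\ell_j\|\widetilde f\|_j.$$
We insert this in (2.13) and use the Cauchy--Schwarz inequality and (2.11):
$$|I|\le C\sum_j\phi_j\ell_j^{-1}\left(\lambda r_j^{-\nu}\|v\|_j\right)\left(N_j+\ell_j\|\widetilde f\|_j\right)\le C(E^{1/2}+1).$$
By (2.12) we get $E\le C$ again. This proves (2.8) for $G^L$.

By (2.7) and (2.1), the estimate for $G^L$ remains true with $\|f\|_{-,\gamma+1/2}$ in the right-hand side. In the general case $u=R(z)f$ satisfies $(G^L-z)u=f-Wu$. Since $\gamma<\min\{\delta,\mu\}$, (2.4) with $\eta$ small gives
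$$\|Wu\|_{-,\gamma+1/2}\le C\|u\|_{+,-s_0}\le C\|\jx^{\gamma+1/2}f\|,$$
which completes the proof.
\eproof

\section{Estimates for the powers of the resolvent}

Set $F(z)=\jx^{-s}R(z)\jx^{-s}$, so that $\partial_z^kF=k!\jx^{-s}R(z)^{k+1}\jx^{-s}$. The positive parts of our theorems are consequences of the following

\begin{prop}
Assume (1.4) and (1.5), and let $0<\alpha<\min\{\kappa,s-1/2\}$. Then for every sufficiently large integer $N$ we have
$$\|\partial_z^NF(z)\|_{L^2\to L^2}\le C_N\lambda^{-N-1}\varepsilon^{\alpha-N},\qquad\lambda\ge\lambda_0,\quad0<\varepsilon\le1.\eqno{(3.1)}$$
\end{prop}

{\it Proof.} Fix $\alpha'$ with $\alpha<\alpha'<\min\{\kappa,s-1/2\}$, and let $0<\theta<1$ be small.

{\it Step 1. Regularization.} Take a real $\varphi\in C_0^\infty((0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$. For $r\ge1$ replace $b^L$ by
$$\int\varphi(t)\,b^L\left((r+tr^\theta)w\right)dt,$$
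and likewise $V^L$, and cut off again near the origin. This preserves (1.4). By Taylor's formula, $b^L$ changes by $O(r^{m\theta-1-\delta})$ and $V^L$ by $O(r^{m\theta-1-\mu})$. We move these errors to $b^S$, $V^S$ and decrease $\delta$, $\mu$ by $m\theta$. We take $\theta$ so small that $\alpha'<\kappa$ still holds and $(1-\theta^2)\alpha'\ge\alpha$.

The radial derivative of the above integral is the integral of $(\partial_rb^L)(r'w)$ against the kernel
$$r^{-\theta}\varphi\left((r'-r)r^{-\theta}\right)\left(1+\theta(r'-r)/r\right),$$
whose $j$-th derivative in $r$ is $O(r^{-\theta(j+1)})$. Hence the new potentials satisfy
$$|(r\partial_r)^jb^L|+|(r\partial_r)^jV^L|\le C_jr^{-\nu+(j-1)(1-\theta)},\qquad j\ge1.\eqno{(3.2)}$$

{\it Step 2. Truncation.} Fix $z_0=(\lambda+i\varepsilon)^2$ and let ${\cal D}$ be the disc $|z-z_0|\le\lambda\varepsilon/2$. On ${\cal D}$ we have $|\sqrt z-\sqrt{z_0}|\le\varepsilon/2$, so the estimates of Section 2 apply there with comparable values of $\lambda$ and $\varepsilon$. Put
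$$T=\varepsilon^{-1},\qquad\rho=T^{1-\theta^2},\qquad\rho'=T^{1+\theta}.$$
Let ${\bf 1}_\rho$ be the characteristic function of $\{r\le\rho\}$, and let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Denote by $G_T$ the operator with potentials
$$b_T=\chi(r/\rho')b^L+{\bf 1}_\rho b^S,\qquad V_T=\chi(r/\rho')V^L+{\bf 1}_\rho V^S,$$
and by $R_T$ its resolvent. Propositions 2.2 and 2.3 apply to $G_T$ and $\check G_T$ uniformly in $T$. We claim that $F_T=\jx^{-s}{\bf 1}_\rho R_T{\bf 1}_\rho\jx^{-s}$ satisfies
$$\|F(z)-F_T(z)\|_{L^2\to L^2}\le C\lambda^{-1}\rho^{-\alpha'}\le C\lambda^{-1}T^{-\alpha},\qquad z\in{\cal D}.\eqno{(3.3)}$$
Choose $0<\gamma<\min\{\nu,\delta,\mu,s-1/2\}$ with $\delta+\gamma>\alpha'$. Then choose $0<\eta\le\min\{\theta^2,\gamma\}$ with $\alpha'+\eta\le\min\{\delta+\gamma,\mu,s-1/2\}$. By (2.4), $F-{\bf 1}_\rho F{\bf 1}_\rho$ has norm $O(\lambda^{-1}\rho^{s_0-s})=O(\lambda^{-1}\rho^{-\alpha'})$.

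It remains to consider $f,g$ supported in $\{r\le\rho\}$ with $\|\jx^sf\|=\|\jx^sg\|=1$. Put $u=R(z)f$ and $v=(\check G_T-z)^{-1}g$. The resolvent identity reads
$$\int g\,(R-R_T)f=\int(b-b_T)\cdot\left(vDu-uDv-(b+b_T)uv\right)-\int(V-V_T)uv.\eqno{(3.4)}$$
The integrands on the right vanish for $r\le\rho$. Observe that
$$vDu-uDv=v\Gamma u-u\Gamma v.$$
Therefore, by (2.4) and (2.8), the region $\rho<r\le\rho'$ contributes at most
$$C\int_{r>\rho}\left(r^{-1-\delta}\left(|v||\Gamma u|+|u||\Gamma v|\right)+\left(r^{-1-\delta-\nu}+r^{-1-\mu}\right)|u||v|\right)dx\le C\lambda^{-1}\rho^{-\alpha'}.$$
For the region $r>\rho'$ we apply (2.3) to $u$ with $p=e^{cr/T}$, $c$ small, and to $v$ with $p=1$. As $\rho\le T$, this region contributes $O(\lambda^{-1}T^2e^{-cT^\theta})$. This proves (3.3).

{\it Step 3. Derivatives of $F_T$.} We show that there is $c_0>0$, independent of $N$, such that
$$\|\partial_z^NF_T(z_0)\|_{L^2\to L^2}\le C_N\lambda^{-N-1}T^{(1-c_0)(N+1)}.\eqno{(3.5)}$$
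Let $p=1$ for $r\le3\rho$ and $p=\rho^{-\nu/2}$ for $r>3\rho$. We have four bounds for $R_T=R_T(z_0)$: the two contained in (2.4), the transposed bound $\|R_Tf\|_{+,-s_0}\le CT^{1/2}\|f\|_-$, and $\|R_Tf\|_+\le CT\|f\|_-$. Split the components $f_0,f_1$ of $f$, and the integrals defining the norm of $R_Tf$, at $r=3\rho$. The four bounds give
$$\|R_Tf\|_{+,p}\le CL\|f\|_{-,1/p},\qquad L=\rho^{1+\eta}+\rho^{-\nu}T.\eqno{(3.6)}$$
Since $\eta\le\theta^2$, we have $\rho\le L\le2T^{1-c_0}$ with $c_0=\min\{\theta^4,\nu(1-\theta^2)\}$.

We now use an exterior dilation, as in \cite{H} but with a real parameter. Let $\psi$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For small real $t$, the map $\Phi_t(x)=e^{t\psi(r/\rho)}x$ is a diffeomorphism preserving each ray. Make this change of variables in the quadratic form of $G_T-e^{-2t}z_0$ and multiply the result by $e^{-(n-2)t}$. This defines an operator $P_t:H^1\to H^{-1}$ with $P_0=G_T-z_0$ and
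$${\bf 1}_\rho R_T(e^{-2t}z_0){\bf 1}_\rho=e^{-(n-2)t}{\bf 1}_\rho P_t^{-1}{\bf 1}_\rho.\eqno{(3.7)}$$
The operator $P_t$ is smooth in $t$, because $\Phi_t$ is the identity for $r\le2\rho$ and the potentials are smooth in $r$ for $r>\rho$. For $r>3\rho$ it equals
$$\left(D-e^tb_T(e^tx)\right)^2+e^{2t}V_T(e^tx)-z_0.$$
For $r>\rho$ we have $|b_T|+|V_T|\le C\rho^{-\nu}$. Moreover $(\rho')^{1-\theta}=\rho$, so (3.2) gives
$$|(r\partial_r)^jb_T|+|(r\partial_r)^jV_T|\le C_j\rho^{j-1-\nu},\qquad j\ge1,\quad r>\rho.$$
The $t$-derivatives of the Jacobian matrix of $\Phi_t$ are bounded uniformly in $\rho$. Hence for $j\ge1$ the operator $P^{(j)}=\partial_t^jP_t|_{t=0}$ has the form $P^{(j)}u=f_0+\lambda^{-1}\nabla\cdot f_1$ with
$$|f_0|+|f_1|\le C_j\lambda\rho^{j-1}p^2\left(|\nabla u|+\lambda|u|\right).$$
In particular,
$$\|P^{(j)}u\|_{-,1/p}\le C_j\lambda L^{j-1}\|u\|_{+,p}.\eqno{(3.8)}$$
The derivative $\partial_t^NP_t^{-1}|_{t=0}$ is a linear combination of products
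$$R_TP^{(j_1)}R_T\cdots P^{(j_l)}R_T,\qquad j_i\ge1,\quad j_1+\dots+j_l=N.$$
By (3.6) and (3.8), their norms from $\|\cdot\|_{-,1/p}$ to $\|\cdot\|_{+,p}$ are at most $C_NL(\lambda L)^N$. By (3.7),
$$\|(z\partial_z)^NF_T(z_0)\|_{L^2\to L^2}\le C_N\lambda^{-1}L(\lambda L)^N\quad\mbox{for all }N\ge0.$$
Since $|z_0|\sim\lambda^2$, this implies (3.5).

Finally, Cauchy's inequality on ${\cal D}$ applied to $F-F_T$, together with (3.3) and (3.5), yields
$$\|\partial_z^NF(z_0)\|_{L^2\to L^2}\le C_N\lambda^{-N-1}\left(T^{N-\alpha}+T^{(1-c_0)(N+1)}\right).$$
This is (3.1) as soon as $c_0(N+1)\ge1+\alpha$.
\eproof

{\it Proof of the sufficiency in Theorem 1.3.} Choose $k<\alpha<\min\{\kappa,s-1/2,k+1\}$. At $\varepsilon=1$ the spectral theorem gives $\|\partial_z^jF\|_{L^2\to L^2}\le C_j\lambda^{-j-1}$ for all $j$. As $\partial_\varepsilon=2i\tau\partial_z$, repeated integration of (3.1) from $\varepsilon=1$ gives
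$$\|\partial_z^jF(z)\|_{L^2\to L^2}\le C\lambda^{-j-1}\max\{1,\varepsilon^{\alpha-j}\},\qquad0\le j\le N.\eqno{(3.9)}$$
The case $j=k$ is (1.3) with $\alpha_1=\alpha_2=0$. To include the derivatives, put $E=(G+\lambda^2)^{-1}$ and write
$$R^{k+1}=E\left(R^{k-1}+2(z+\lambda^2)R^k+(z+\lambda^2)^2R^{k+1}\right)E.$$
By (3.9), the middle factor placed between two weights $\jx^{-s}$ has norm $O(\lambda^{3-k})$. Applying (2.1) with $p=\jx^{\pm s}$ to the outer factors, we get
$$\|R(z)^{k+1}f\|_{+,-s}\le C\lambda^{-k}\|f\|_{-,s},\eqno{(3.10)}$$
which contains (1.3).
\eproof

The same integration gives (3.9) for every non-integer $0<\alpha<\min\{\kappa,s-1/2\}$. The H\"older regularity mentioned in Section 1 follows from this by the classical Hardy--Littlewood lemma.

\medskip
{\it Proof of the sufficiency in Theorems 1.1 and 1.2.} We apply Theorem 1.3 with $m=1$. For Theorem 1.1 we take $(\nu,\sigma)=(1/3,2/3)$ if $k=1$, $(3/4,5/4)$ if $k=2$, and $(1,3/2)$ if $k\ge3$. In the cases (i) and (ii) of Theorem 1.2 we take $(\nu,\sigma)=(1/2,1)$ if $k=1$, and $(1,3/2)$ if $k\ge2$. Each time (1.4) holds and $\kappa>k$.

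In the case (iii) we may decrease $\delta$ slightly and suppose $\delta\ne1$. For $r\ge1$ put
$$\varphi(rw)=\int_0^rw\cdot b^L(tw)dt\quad\mbox{if }\delta<1,\qquad\varphi(rw)=-\int_r^\infty w\cdot b^L(tw)dt\quad\mbox{if }\delta>1,$$
and extend $\varphi$ to a real $C^1$ function on ${\bf R}^n$. Then $\partial_r^j\nabla_w\varphi=O(r^{1-\delta-j})$ for $j=0,1$. Hence, for $r\ge1$, the field $b^L-\nabla\varphi$ is orthogonal to $x$ and satisfies the bounds on $b^L$ in (1.1). So (3.10) holds for $e^{-i\varphi}Ge^{i\varphi}$. Since $\nabla\varphi$ is bounded, it holds for $G$ as well.
\eproof

\section{Counterexamples}

The classes of potentials decrease as $\delta$ and $\mu$ increase. It is therefore enough to disprove $(R_k)$ in the following borderline cases:

\medskip
(a) $\mu=\delta=k$, with $b\equiv0$ and $V^L\equiv0$;

(b) $k\ge2$, $\delta=k-1$, with $b^L\equiv0$ and $V\equiv0$;

(c) $k=1$, $\delta=1/2$, with $b^L\equiv0$ and $V\equiv0$;

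(d) $k=1$, $\delta=2/3$, with $V\equiv0$;

(e) $k=2$, $\delta=5/4$, with $V\equiv0$;

(f) $\delta=k-\nu>k/2$, with $w\cdot b^L\equiv0$ and $V^S\equiv0$.

\medskip\noindent
Potentials of the indicated form are called admissible in (a)--(e) if they satisfy (1.1) and (1.2). In (f) they are called admissible if $b^S=O(r^{-1-\delta})$, $\partial_r^jb^L=O(r^{-\nu-j})$ and $\partial_r^jV^L=O(r^{-2\nu-j})$ for all $j$. In that case (1.4) holds, and so does (1.5) for large $m$.

The necessity in Theorem 1.1 follows from (a), (b), (d) and (e), and that in Theorem 1.2 from (a), (b) and (c). In Theorem 1.3, (a) covers $\mu\le k$, (b) and (c) cover $2\delta\le k$, and (f) covers the remaining case $\delta+\nu\le k<2\delta$. Thus the three theorems will be proved once we have the following

\begin{Theorem}
In each of the cases (a)--(f) there are admissible potentials such that, for every $s>0$ and every rational $\lambda\ge1$,
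$$\sup_{0<\varepsilon\le1}\left\|\jx^{-s}\left(G-(\lambda+i\varepsilon)^2\right)^{-k-1}\jx^{-s}\right\|_{L^2\to L^2}=\infty.\eqno{(4.1)}$$
\end{Theorem}

The potentials are built shell by shell. To describe one step, fix $\lambda\ge1$ and bounded real potentials $(b_0,V_0)$ supported in $\{r\le r_0\}$, $r_0\ge1$. Let $K=64^N$ be large, and let $\rho\to\infty$ through sixth powers of integers. Set
$$S=\{\rho<r<K\rho\},\qquad\tau=\lambda+\zeta/\rho,\qquad|\zeta-i/K|\le1/(2K),\qquad\tau_0=\lambda+i/(K\rho).$$
The symbols $O$ and $o$ now refer to $\rho\to\infty$. They are uniform in $\zeta$ but may depend on the other data, including $K$. For uniformly bounded real potentials the resolvent at $\tau^2$ is $O(\rho)$ from $H^{-1}$ to $H^1$. By Cauchy's inequality, applying $\partial_\tau^k$ at $\tau_0$ to a holomorphic error term costs a factor $O(\rho^k)$.

For $l=0,1$ let $h_l(t)$ be the multiple of $t^{1/2}H^{(1)}_{l+(n-2)/2}(t)$, where $H^{(1)}$ is the Hankel function, for which
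$$e^{-it}h_l(t)=1+O(t^{-1}),\qquad\left(e^{-it}h_l(t)\right)'=O(t^{-2}),\qquad t\to\infty.$$
Let $\chi_0(r)$ be smooth, equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$. Put
$$U_l=\chi_0(r)r^{-(n-1)/2}h_l(\tau r)w_1^l,\qquad f_l=(-\Delta-\tau^2)U_l.$$
Then $\|U_l\|_{H^1}=O(\rho^{1/2})$. The function $f_l$ is supported in $\{r_0\le r\le r_0+1\}$ and is holomorphic in $\tau$ near $\lambda$. Given $(b_1,V_1)$ supported in $S$ and $l\in\{0,1\}$, let $G_1$ be the operator with potentials $(b_0+b_1,V_0+V_1)$, and set
$$u=(G_1-\tau^2)^{-1}f_l,\qquad v=(\check G_1-\tau^2)^{-1}f_0.$$
On $S$ we define $J=uv$ in the case (a), and $J=vDu-uDv-2b_1uv$ in the other cases.

\begin{lemma}
In each case one can choose $l$ and $(b_1,V_1)$, compactly supported in $S$ and admissible with constants independent of $\lambda,r_0,b_0,V_0,K,\rho$, so that $\|u\|_{H^1}+\|v\|_{H^1}=O(\rho^{1/2})$ and
$$\liminf_{\rho\to\infty}\int_Sr^{-1-\delta}\left|\partial_\tau^kJ(\tau_0)\right|dx\ge c\log K,\eqno{(4.2)}$$
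with $c>0$ independent of $K$.
\end{lemma}

{\it Proof of Theorem 4.1.} We first derive the theorem from the lemma, beginning with the cases (b)--(f). Take $\rho$ large and test against the real or the imaginary part of $\partial_\tau^kJ(\tau_0)$. By (4.2) we find $b_2\in C_0^\infty(S;{\bf R}^n)$ such that
$$|b_2|\le r^{-1-\delta},\qquad\left|\int b_2\cdot\partial_\tau^kJ(\tau_0)\,dx\right|\ge\frac c3\log K.$$
Let $G_\pm$ be obtained from $G_1$ by adding $\pm b_2$ to $b^S$, and put ${\cal F}_\pm(\tau)=\int f_0\,(G_\pm-\tau^2)^{-1}f_l\,dx$. We have $G_\pm-G_1=\pm W+|b_2|^2$, where
$$W=-b_2\cdot(D-b_1)-(D-b_1)\cdot b_2=O(\rho^{-1-\delta}):H^1\to H^{-1}.$$
Expand ${\cal F}_\pm$ by the resolvent identity up to second order. The remainder is $O(\rho^{-3\delta})$, and so are the second order terms containing $|b_2|^2$. Of the other terms, only $\mp\int vWu$ depends on the sign. Hence
$${\cal F}_+-{\cal F}_-=2\int b_2\cdot J\,dx+O(\rho^{-3\delta}).$$
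In all our cases $3\delta>k$. So for large $\rho$ and one of the two signs,
$$\left|\partial_\tau^k{\cal F}_\pm(\tau_0)\right|\ge\frac c4\log K.\eqno{(4.3)}$$
In the case (a) we add instead $\pm V_2$ to $V^S$, with $|V_2|\le r^{-1-k}$. Then ${\cal F}_+-{\cal F}_-=-2\int V_2J\,dx+O(\rho^{-3k})$, and (4.3) follows in the same way.

Fix $s,M>0$, and suppose that for this operator $G_\pm$ the supremum in (4.1) is at most $M$. Integrating in $\varepsilon$ from $\varepsilon=1$, we bound the lower weighted powers of the resolvent in terms of $M$ and $\lambda$. Hence the left-hand side of (4.3) is at most $C(M,\lambda,s,r_0)$, which is impossible for large $K$. Thus we can make the supremum exceed $M$ by adding to $(b_0,V_0)$ an admissible block with compact support arbitrarily far from the origin.

Let $(\lambda_j)$ be a sequence in $[1,\infty)$ in which every rational number $\ge1$ occurs infinitely often. We add blocks successively, taking $\lambda=\lambda_j$ and $s=M=j$ at the $j$-th step. After this step the norm in (4.1) exceeds $j$ at some $\varepsilon_j>0$. At a fixed non-real point the resolvent is norm continuous with respect to $(b,V)\in L^\infty$, and the later blocks are uniformly small when they are far away. We can therefore place them, with disjoint supports, so far away that this strict inequality persists. The sum of all the blocks is admissible and satisfies (4.1).
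\eproof

{\it Proof of Lemma 4.2.} We take $l=1$ in the case (b) and $l=0$ otherwise. Note that $|\partial_\tau^ke^{2i\tau r}|\ge e^{-2}(2r)^k$ on $S$ at $\tau=\tau_0$.

{\it Cases (a) and (b).} Take $b_1=0$, $V_1=0$, so that $u=U_l$ and $v=U_0$. In (a), $J=r^{1-n}e^{2i\tau r}(1+o(1))$. In (b), the tangential part of $J$ is $-ir^{-n}e^{2i\tau r}(1+o(1))\nabla_ww_1$. In both cases the integral in (4.2) is at least $c\int_\rho^{K\rho}r^{-1}dr-o(1)$.

{\it Case (f).} Let $\beta\in C_0^\infty((\rho,K\rho))$ be real and equal to $r^{-\nu}$ on $[2\rho,K\rho/2]$, with $|\beta^{(j)}|\le C_jr^{-\nu-j}$. Take as long-range potentials
$$b_1=\beta(r)(x_1^2+x_2^2)^{-1/2}(-x_2,x_1,0,\dots,0),\qquad V_1=-\beta(r)^2.$$
The field $b_1$ is tangential and divergence free, and $|b_1|^2+V_1=0$. Hence $u=v=U_0$ and $J=-2b_1U_0^2$. Since $\delta+\nu=k$, (4.2) follows as above.

{\it Case (c).} Here $b_1$ deflects a part of the spherical wave in the direction $e_1=(1,0,\dots,0)$. Put $y=x/\rho$. Choose a smooth function $0\le q(y)\le|y|^{-3/2}$, compactly supported in $\{1<|y|<K,\ |y_1|<|y|/2\}$ and equal to $|y|^{-3/2}$ on $\{2\le|y|\le K/2,\ |y_1|\le|y|/3\}$. Take $V_1=0$ and the short-range potential
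$$b_1=2\rho^{-3/2}q(y)\cos\left(\lambda(x_1-r)\right)e_1.$$
Up to an error $O(\rho^{-2})$ in $L^2$, we have $(b_1\cdot D+D\cdot b_1)U_0=g_1+g_2$, where
$$g_1=\lambda\rho^{-1-n/2}Q(y)e^{i\zeta|y|}e^{i\lambda x_1},\qquad Q(y)=q(y)|y|^{-(n-1)/2}(1+y_1/|y|)\ge0,$$
$$g_2=\lambda\rho^{-1-n/2}q(y)|y|^{-(n-1)/2}(3w_1-1)e^{i\zeta|y|}e^{i\lambda(2r-x_1)}.$$
On the support of $q$ we have $|\nabla(2r-x_1)|^2-1=4-4w_1\ge2$. Set
$$u_1=\rho^{-n/2}e^{i\lambda x_1}A(y),\qquad u_2=\frac{g_2}{\lambda^2(4-4w_1)},$$
$$A(y)=\frac i2\int_0^\infty e^{i\zeta(t+|y-te_1|)}Q(y-te_1)dt.$$
The function $A$ solves $-2i(\partial_{y_1}-i\zeta)A=Qe^{i\zeta|y|}$. It vanishes near $y=0$ and decays exponentially with its derivatives. Therefore $u_1=O(1)$ and $u_2=O(\rho^{-1})$ in $H^1$, and $(-\Delta-\tau^2)u_j=g_j+O(\rho^{-2})$ in $L^2$. It follows that
$$(G_1-\tau^2)(U_0+u_1+u_2)=f_0+O_{H^{-1}}(\rho^{-3/2}).$$
The same holds for $\check G_1$ and $U_0-u_1-u_2$. Hence
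$$u=U_0+u_1+O_{H^1}(\rho^{-1/2}),\qquad v=U_0-u_1+O_{H^1}(\rho^{-1/2}),$$
$$J=2(U_0Du_1-u_1DU_0)+O_{L^1(S)}(1)=2\lambda(e_1-w)r^{-(n-1)/2}e^{i\tau r}u_1+O_{L^1(S)}(1).$$
The error contributes $O(\rho^{-1/2})$ to the integral in (4.2). As $\partial_\tau=\rho\partial_\zeta$, the main term contributes
$$\lambda\int_{1<|y|<K}|y|^{-1-n/2}|e_1-w|\int_0^\infty d\,e^{-d/K}Q(y-te_1)\,dt\,dy,$$
where $d=|y|+t+|y-te_1|$. The integrand is non-negative. Restrict it to $4\le|y|\le K/4$, $|y_1|\le|y|/10$, $0\le t\le|y|/10$. There $|y|\le d\le K$ and $Q(y-te_1)\ge c|y|^{-1-n/2}$. We obtain the lower bound $c\int_4^{K/4}t^{-1}dt$, which proves (4.2).

{\it Cases (d) and (e).} Let $\vartheta=\arccos w_1$, $\rho_j=64^j\rho$ for $0\le j<N$, and fix $0\le\beta\in C_0^\infty((1,2))$, $\beta\not\equiv0$. Put $\omega_j=\rho_j^{2/3}$ in (d) and $\omega_j=\rho_j^{1/2}$ in (e); these are integers. Take $V_1=0$ and the long-range potential
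$$b_1=Bw,\qquad B=\sum_{j=0}^{N-1}\rho_j^{-\delta}\beta(r/\rho_j)\cos(\omega_j\vartheta).$$
We approximate $u$ by $U_0a_+$ and $v$ by $U_0a_-$, where $a_\pm(r,\vartheta)$ are independent of $\tau$ and equal to $1$ for $r\le\rho$. We have
$$(G_1-\tau^2)U_0a_+=f_0+U_0{\cal L}_+a_+,\qquad(\check G_1-\tau^2)U_0a_-=f_0+U_0{\cal L}_-a_-,$$
where ${\cal L}_\pm a_\pm=0$ for $r\le\rho$. For $r\ge\rho$ we have $\partial_r\log h_0(\tau r)=i\lambda+O(\rho^{-1})$, and so
$${\cal L}_\pm a=-2i\lambda\partial_ra+r^{-2}\Lambda a\mp2\lambda Ba$$
$$+\,O\left(|\partial_r^2a|+(\rho^{-1}+\rho^{-\delta})|\partial_ra|+(\rho^{-1-\delta}+\rho^{-2\delta})|a|\right).\eqno{(4.4)}$$
If $\phi$ is smooth, even and $2\pi$-periodic, then $\phi(\omega_j\vartheta)$ is smooth on the sphere and $|\phi'(\omega_j\vartheta)|\le C\min\{1,\omega_j\sin\vartheta\}$. On functions of $\vartheta$ we have $\Lambda=-\partial_\vartheta^2-(n-2)\cot\vartheta\,\partial_\vartheta$. Consequently
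$$\Lambda\left(\phi(\omega_j\vartheta)\right)=-\omega_j^2\phi''(\omega_j\vartheta)+O_{L^2({\bf S}^{n-1})}(\omega_j\log\omega_j).\eqno{(4.5)}$$

In the case (d), consider for $1\le t\le2$ the operators on ${\bf R}/2\pi{\bf Z}$
$$H_\pm(t)=-t^{-2}\partial_y^2\mp2\lambda\beta(t)\cos y.$$
They are conjugate by the shift $y\mapsto y+\pi$. Let $E(t)$ be their lowest eigenvalue, which is simple, and let $\phi_\pm(t,y)$ be the positive eigenfunctions with mean square $1$. These functions are smooth and even in $y$, and $\phi_\pm=1$, $E=0$ for $t$ near $1$ and $2$. Since $\partial_t\phi_\pm\perp\phi_\pm$, there is a unique $\psi_\pm\perp\phi_\pm$ with
$$(H_\pm-E)\psi_\pm=2i\lambda\partial_t\phi_\pm.$$
It is smooth, even in $y$, and vanishes for $t$ near $1$ and $2$. On $[\rho_j,2\rho_j]$ we set, with $t=r/\rho_j$,
$$a_\pm=e^{i\Theta(r)}\left(\phi_\pm+\rho_j^{-1/3}\psi_\pm\right)(t,\omega_j\vartheta),\qquad2\lambda\Theta'(r)=-\rho_j^{-2/3}E(t).$$
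Outside these intervals we take $a_\pm=e^{i\Theta}$ and $\Theta'=0$, where $\Theta$ is continuous and $\Theta(\rho)=0$. The terms of order $\rho^{-2/3}$ and $\rho^{-1}$ in (4.4) cancel. By (4.5), ${\cal L}_\pm a_\pm=O(\rho^{-4/3}\log\rho)$ in $L^2({\bf S}^{n-1})$, uniformly in $r$.

In the case (e), let $\psi$ solve $-2i\lambda\psi'+t^{-2}\psi=2\lambda\beta$ with $\psi=0$ for $t\le1$. It is bounded together with its derivatives, and is not identically zero on $[1,2]$. Set
$$a_\pm=1\pm\sum_{j=0}^{N-1}\rho_j^{-1/4}\psi(r/\rho_j)\cos(\omega_j\vartheta).$$
Now the terms of order $\rho^{-5/4}$ in (4.4) cancel, and ${\cal L}_\pm a_\pm=O(\rho^{-3/2})$ in $L^2({\bf S}^{n-1})$, uniformly in $r$.

Recall that $\|U_0\|=O(\rho^{1/2})$ and that the resolvents are $O(\rho)$. We conclude that
$$\|u-U_0a_+\|_{H^1}+\|v-U_0a_-\|_{H^1}=O({\cal E}),\eqno{(4.6)}$$
where ${\cal E}=\rho^{1/6}\log\rho$ in (d) and ${\cal E}=1$ in (e).

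It remains to bound $J$ from below. Fix $\chi_1\in C_0^\infty((0,\pi))$, $0\le\chi_1\le1$, with $c_1=\int\chi_1(\vartheta)dw>0$. For $\rho_j\le r\le2\rho_j$ put
$$I(r)=r^{n-2}\int_{{\bf S}^{n-1}}(v\partial_\vartheta u-u\partial_\vartheta v)\sin(\omega_j\vartheta)\chi_1(\vartheta)\,dw.$$
Since $b_1$ has no tangential component, $|\partial_\tau^kI(r)|\le r^{n-1}\int|\partial_\tau^kJ|dw$. Substitute (4.6) in $I$. In the terms which are linear in the errors, integrate by parts in $\vartheta$ so that no derivative falls on an error. The total error in $L^1(\rho_j,2\rho_j)$ is then
$$O\left(\omega_j\rho^{-1/2}{\cal E}+{\cal E}^2\right).$$
This is $O(\rho^{1/3}\log^2\rho)$ in (d) and $O(1)$ in (e), hence $o(\rho^{1+\delta-k})$ in both cases. The main term is
$$r^{-1}h_0(\tau r)^2\int(a_-\partial_\vartheta a_+-a_+\partial_\vartheta a_-)\sin(\omega_j\vartheta)\chi_1(\vartheta)\,dw.$$
Averaging the rapid oscillations in $\vartheta$ by the Riemann--Lebesgue lemma, we find
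$$I(r)=\rho_j^{\delta-k}e^{2i\tau r+2i\Theta(r)}\,\Xi(r/\rho_j)+o_{L^1}(\rho^{1+\delta-k}).\eqno{(4.7)}$$
In (e), $\Theta=0$ and $\Xi(t)=-c_1\psi(t)/t$. In (d),
$$\Xi(t)=\frac{c_1}{2\pi t}\int_0^{2\pi}Z\sin y\,dy,\qquad Z=\phi_-\partial_y\phi_+-\phi_+\partial_y\phi_-.$$
The eigenvalue equations give $\partial_yZ=-4\lambda t^2\beta(t)\phi_+\phi_-\cos y$, and therefore
$$\int_0^{2\pi}Z\sin y\,dy=-4\lambda t^2\beta(t)\int_0^{2\pi}\phi_+\phi_-\cos^2y\,dy.$$
In both cases, then, $\Xi$ is a continuous function on $[1,2]$ which is not identically zero and does not depend on $j$, $K$ or $\rho$. By (4.7) and Cauchy's inequality, at $\tau=\tau_0$,
$$\int_{\rho_j}^{2\rho_j}r^{-1-\delta}|\partial_\tau^kI(r)|dr\ge2^ke^{-2}\int_1^2t^{k-1-\delta}|\Xi(t)|dt-o(1).$$
Summing over the $N=\log K/\log64$ values of $j$ gives (4.2).
\eproof

\end{document}
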